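\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sums of powers of forms in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge 3$. If $n$ is large enough in terms of $k$ alone, then for all $d$ and $s$, the sums of $s$ $k$-th powers of $n$-ary forms of degree $d$ make up a set of the dimension predicted by counting constants. It follows that, for each $k \ge 3$, Ottaviani's conjecture on the number of $k$-th powers in a general form holds for all but finitely many pairs $(n,d)$. We obtain canonical forms and a uniqueness theorem as well. The proof is non-constructive and uses random matrices.
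\end{abstract}

\maketitle

\section{Introduction and Overview}

\subsection{Introduction}
Write $H_d(\cc^n)$ for the space of complex forms of degree $d$ in $n$ variables, and $N(n,d)=\binom{n+d-1}{d}$ for its dimension. An expression
\begin{equation}\label{E:sum}
p=f_1^k+\cdots+f_s^k,\qquad f_i\in H_d(\cc^n),
\end{equation}
contains $sN(n,d)$ constants, so it cannot represent a general $p\in H_{kd}(\cc^n)$ unless $sN(n,d)\ge N(n,kd)$. This count can mislead. Clebsch found that five fourth powers of linear forms do not give a general ternary quartic, and sums of squares always lose constants to the orthogonal group. For linear forms, the list of failures is known \cite{AH}.

\begin{theorem}[Alexander--Hirschowitz]\label{AH}
If $d=1$ and $k\ge3$, the closure of the set of forms \eqref{E:sum} has dimension $\min\{sn,N(n,k)\}$, unless $(n,k,s)$ is $(3,4,5)$, $(4,4,9)$, $(5,4,14)$ or $(5,3,7)$.
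\end{theorem}

Reznick \cite{Re} took up canonical forms built from powers of forms of higher degree, and showed that the count is correct for binary forms \cite[Theorem 1.8]{Re}. The expected answer in $n$ variables is recorded in \cite[Conjecture 1.2]{LORS}.

\begin{conjecture}[Ottaviani]\label{Ott}
If $k\ge3$ and $d\ge2$, then a general $p\in H_{kd}(\cc^n)$ is a sum of $\lceil N(n,kd)/N(n,d)\rceil$ $k$-th powers of forms of degree $d$.
\end{conjecture}

A bound which is independent of $d$ was found in \cite{FOS}.

\begin{theorem}[Fr\"oberg--Ottaviani--Shapiro]\label{FOS}
A general $p\in H_{kd}(\cc^n)$ is a sum of $k^{n-1}$ $k$-th powers of forms of degree $d$.
\end{theorem}

Brosch and Shapiro \cite{BS} have just extended this to every $p$. The bound agrees with the conjecture only when $d$ is exponentially large in $n$. Dinh and H\`a \cite{DH} proved the conjecture for ternary forms. For arbitrary $n$, Casarotti and Postinghel \cite{CP} verified the dimension count for a range of small $s$, and Blomenhofer and Casarotti \cite{BC1} verified it when $s$ differs from $N(n,kd)/N(n,d)$ by more than $N(n,d)$. That window contains the conjectured value, and when $d$ is large compared with $n$, it contains every $s\le k^{n-1}$.

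Our main result treats all degrees and all numbers of summands at once.

\begin{theorem}\label{main}
For every $k\ge3$ there exists $n_0(k)$ with the following property. If $n\ge n_0(k)$, then for all $d,s\ge1$, the closure of the set of forms \eqref{E:sum} has dimension
\[
\min\{sN(n,d),\,N(n,kd)\}.
\]
\end{theorem}

In other words, no secant variety of the variety of $k$-th powers is defective. Here are three consequences.

\begin{corollary}\label{finite}
For each $k\ge3$, Conjecture \ref{Ott} holds for all but finitely many pairs $(n,d)$.
\end{corollary}

For instance, when $n$ is large, a general $n$-ary sextic is a sum of $\lceil (n+2)(n+3)(n+4)(n+5)/360\rceil$ cubes of quadratic forms, and of no fewer. A \emph{canonical form}, in the sense of \cite{Re}, is a polynomial map with dense image and no superfluous constants.

\begin{corollary}\label{canon}
Suppose $n\ge n_0(k)$, and write $N(n,kd)=sN(n,d)+r$ with $0\le r<N(n,d)$. There exist a fixed $f_0\in H_d(\cc^n)$ and monomials $u_1,\dots,u_r$ of degree $d$ so that
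\[
f_1^k+\cdots+f_s^k+(f_0+t_1u_1+\cdots+t_ru_r)^k
\]
is a canonical form for $H_{kd}(\cc^n)$. If $r=0$, the last summand may be omitted.
\end{corollary}

\begin{corollary}\label{unique}
If $n\ge n_0(k)$ and $(s+1)N(n,d)\le N(n,kd)$, then a general form of the shape \eqref{E:sum} determines the summands $f_i^k$ up to order.
\end{corollary}

We do not prove Conjecture \ref{Ott} in full. Finitely many pairs $(n,d)$ remain for each $k$, we have not computed $n_0(k)$, and we do not treat squares.

\subsection{Outline}
In Section 2, we describe the plan. The forms $f_i$ are grouped in pairs, and each pair is made to acquire a common factor. In the limit, most columns of the Jacobian matrix become fixed, and the others depend linearly on free parameters. We must show that the fixed columns are independent, and that the free ones complete them to a matrix of maximal rank.

Section 3 does this algebraically for a fixed degree $d$. The main difficulty is uniformity in $d$, and for this we choose the forms at random. Section 4 estimates multiplication by Gaussian forms. Section 5 gives a criterion for the independence of random subspaces, and bounds the distance from a Gaussian vector to a complex cone. These are combined in Section 6. Section 7 proves the corollaries.

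\section{Basic definitions, and some reductions}

Fix $k\ge3$, and abbreviate
\[
H_j=H_j(\cc^n),\quad N_j=N(n,j),\quad m=n-1,\quad D=kd,\quad M=N_d,\quad N=N_D.
\]
By the Jacobian criterion, the dimension in Theorem \ref{main} is
\[
\delta(s)=\dim\bigl(f_1^{k-1}H_d+\cdots+f_s^{k-1}H_d\bigr)
\]
for general $f_i$. It suffices to prove $\delta(s)=\min\{sM,N\}$ for $s=\lfloor N/M\rfloor$ and $s=\lceil N/M\rceil$. Since $N/M=\prod_{i=1}^m\frac{kd+i}{d+i}$ and each factor is at least $k(1-i/d)$,
\begin{equation}\label{E:huge}
k^m-1<N/M\le k^m\qquad\text{when } d\ge d_1:=n^2k^n.
\end{equation}

\begin{lemma}\label{hugelemma}
If Theorem \ref{main} holds for a given $n$ and all $d\in[d_1,2d_1]$, then it holds for that $n$ and all $d\ge d_1$.
\end{lemma}

\begin{proof}
By \eqref{E:huge} and Theorem \ref{FOS}, only $s=k^m-1$ needs attention. Let $c=\lfloor d/d_1\rfloor$ and $d'=\lfloor d/c\rfloor\in[d_1,2d_1]$. Take general $g_i\in H_{d'}$ and put $f_i=x_1^{d-cd'}g_i(x_1^c,\dots,x_n^c)$. Sort the monomials in a relation $\sum f_i^{k-1}a_i=0$, $a_i\in H_d$, by their exponents mod $c$. This gives relations $\sum g_i^{k-1}b_i=0$ with $\deg b_i\le d'$, and these are trivial by hypothesis.
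\end{proof}

From now on, $s$ is one of the two critical values and $t=\lfloor s/2\rfloor$. Suppose the $f_i$ vary with a parameter, and some vectors in $\sum f_i^{k-1}H_d$ converge. By semicontinuity, the span of the limits has dimension at most $\delta(s)$. We shall produce, for the $j$-th pair of forms, a space $U_j$ of limits with $\dim U_j=2M-r$. If $s$ is odd, the unpaired form $f$ contributes $U_0=f^{k-1}H_d$. Let $J$ be the sum of all the $U_j$. We shall also produce bilinear maps
\[
\be_j:V_j\times W_j\to H_D/J,\qquad \dim V_j=r,\qquad 1\le j\le t,
\]
so that, for any $z_j\in W_j$, all the spaces $\be_j(V_j,z_j)$ consist of limits as well. These objects depend on auxiliary forms, the \emph{data}, in the same way for each $j$. Then $\delta(s)=\min\{sM,N\}$ follows if, for some choice of the data:
\begin{itemize}
\item[(A)] the sum $J$ is direct;
\item[(B)] for general $z_j$, the map $(a_j)\mapsto\sum_j\be_j(a_j,z_j)$ from $\bigoplus V_j$ to $H_D/J$ is injective or surjective.
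\end{itemize}
Let $L\subset H_D^*$ be the annihilator of $J$. Under (A),
\begin{equation}\label{E:L}
\dim L=N-sM+tr,\qquad |N-sM|<M.
\end{equation}
For $\ph\in L$, let $A_j(\ph)=\{a\in V_j:\ph(\be_j(a,W_j))=0\}$. The next lemma is a linear version of the classical study of contact loci; compare \cite{CC}.

\begin{lemma}\label{contact}
Suppose the data are general and (B) fails. Then there exist an irreducible closed cone $Z\subset L$ and $\al\in[0,1]$ so that $\dim A_j(\ph)\ge\al r$ for all $j$ and all $\ph\in Z$, with equality for general $\ph\in Z$, and
\begin{equation}\label{E:Z}
\codim_L Z<\al tr,\qquad \dim Z>(1-\al)tr.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_0,c_1>0$ be the dimensions of the kernel and cokernel for general $z=(z_j)$, so $\dim L=tr-c_0+c_1$. The pairs $(z,\ph)$ in which $\ph$ annihilates the image form a vector bundle of rank $c_1$ over an open subset of $\prod W_j$. Let $Z$ be the closure of its projection to $L$, and let $\ga_j$ be the general, hence minimal, value of $\dim A_j(\ph)$ on $Z$. Over a general $\ph$, each $z_j$ satisfies $r-\ga_j$ independent linear conditions. Thus $\dim Z\ge c_1+\sum(r-\ga_j)$. Each $\ga_j$ is constant on a dense open set of data, and the pairs may be permuted, so $\ga_j=\al r$ is independent of $j$.
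\end{proof}

The \emph{density} of a subspace $A\subset H_j$ is $\dim A/N_j$. We need a lower bound for the growth of density under multiplication.

\begin{lemma}\label{growth}
Let $e,q\ge1$ and $n\ge2$. If $A\subset H_e$ has density $\al$, then $AH_q$ has density at least
\[
\al+\frac{q}{4n(e+q+m)}\min\{\al,1-\al\}.
\]
\end{lemma}

\begin{proof}
By Macaulay's theorem \cite{Mac}, we may assume that $A\neq0$ is spanned by the first monomials in lexicographic order. Then $A=x_1^{i+1}H_{e-i-1}\oplus x_1^i\bar A$ for some $i<e$ and some monomial space $\bar A$ in the other $m$ variables. Multiplying $\bar A$ by these variables does not lower its density: count the pairs (monomial $x^u$, variable $x_l$) with weight $u_l+1$.

Let $\al_i=N_{e-i}/N_e$ and $\al_i'=N_{e+q-i}/N_{e+q}$, where $N_{-1}=0$, and let $\Lambda$ be the piecewise linear function with $\Lambda(\al_i)=\al_i'$ for $0\le i\le e+1$. We have shown that $AH_q$ has density at least $\Lambda(\al)$. The slope on $[\al_{i+1},\al_i]$ is a constant multiple of $N(m,e+q-i)/N(m,e-i)$, which is non-decreasing in $i$. Hence $\Lambda$ is concave. Since $\Lambda(0)\ge0$ and $\Lambda(1)=1$, for every $i$,
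\[
\Lambda(\al)-\al\ge(\al_i'-\al_i)\min\{\al,1-\al\}.
\]
Now $\al_i=\prod_{l=1}^m(1-\frac{i}{e+l})$, so Bernoulli's inequality gives $\al_i'\ge\al_i^{1-\kappa}$, where $\kappa=q/(e+q+m)$. As $\al_e\le\frac12$ and $\al_{i+1}\ge\al_i/n$ for $i<e$, some $\al_i$ lies in $[\frac1{2n},\frac12]$. For this $i$, $\al_i'-\al_i\ge(2^\kappa-1)/(2n)\ge\kappa/(4n)$.
\end{proof}

\section{Forms of fixed degree}

We begin with a version of the stationarity argument of {\AA}dlandsvik \cite{Ad}, Nenashev \cite{Ne}, and Blomenhofer and Casarotti \cite{BC1,BC2}.

\begin{lemma}\label{station}
Consider three irreducible $GL_n$-stable families of subspaces of $H_D$ of dimension at most $\mu$. Choose any number of general members from each, with dimensions adding up to $\si$. Their sum is direct if $\si<N-3\mu^2$, and equals $H_D$ if $\si>N+3\mu^2$.
\end{lemma}

\begin{proof}
Suppose a summand $U$ meets the sum $J_0$ of the others non-trivially. Let $J_i$ be obtained from $J_0$ by adding $i$ general members of each family occurring in $J_0$. Then $U\cap J_i=U\cap J_{i+1}$ for some $i<\mu$. Hence $U\cap J_i$ is unchanged when one summand of $J_i$ is replaced by a general member of its family. Replacing them one at a time, we find a fixed non-zero vector which lies in a general $J_i$. Such vectors form a $GL_n$-submodule of $H_D$, so $J_i=H_D$.

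Thus a sum which is not direct becomes $H_D$ after adding $\mu$ members of each family that occurs in it. This proves the first claim. For the second, delete $\mu$ members of each family, or all of them if there are fewer. What remains is not direct, and we restore the deleted members.
\end{proof}

\begin{proposition}\label{fixed}
For fixed $k\ge3$ and $d\ge2$, we have $\delta(s)=\min\{sM,N\}$ for all $s$ when $n$ is sufficiently large.
\end{proposition}

\begin{proof}
As $\eta\to0$, the limits from the pair $(u,u+\eta v)$ include $u^{k-1}H_d$ and $u^{k-2}vH_d$. They also include $u^{k-3}v^3$, which is a multiple of
\[
\lim\eta^{-3}\bigl(\eta(c'(0)+c'(\eta))-2(c(\eta)-c(0))\bigr),\qquad c(\eta)=(u+\eta v)^k.
\]
Now take general $w\in H_1$ and $g,h\in H_{d-1}$, put $u=gw$ and $v=hw+\eta z$, and pass to the limit again. We obtain
\[
U=w^{k-1}g^{k-2}(gH_d+hH_d)+\cc\,w^kg^{k-3}h^3,\qquad \dim U=2M-m,
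\]
together with the forms
\[
\eta^{-1}(u^{k-2}v\cdot ga-u^{k-1}\cdot ha)=u^{k-2}g\,az,\qquad a\in H_1.
\]
Let $R=\cc[x_1,\dots,x_n]/(w)$. Multiplication by $u^{k-2}g$ gives a well-defined injection of $R_{d+1}$ into $H_D/U$. Let $E\subset R_{d-1}$ be spanned by the $(d-1)$-st powers of three general linear forms. We take
\[
V=R_1,\quad r=m,\quad W=ER_1,\quad \be(a,z)=u^{k-2}g\,az,
\]
and put $Y=VW=ER_2$.

The kernel of $E\otimes R_2\to Y$ has dimension at most $3$ if $d\ge3$, since $E$ is spanned by a regular sequence. If $d=2$ and $A\subset R_1$, choose variables for $R$ which contain bases of both $A$ and $E$. A cubic monomial then has more than one preimage among the monomials of $E\otimes AR_1$ only if it is $x_ix_jx_l$, with distinct $x_i,x_j\in E$, and either $x_l\in A$ or $x_i,x_j\in A$. So for every $d\geq 2$,
\begin{equation}\label{E:AW}
\dim AW\ge3\dim AR_1-\tbinom{\ga'}2m-3\ga-3,
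\end{equation}
where $\ga=\dim A$, $\ga'=\dim(A\cap E)\le3$ if $d=2$, and $\ga'=0$ otherwise. In particular, $y:=\dim Y=\frac32m^2+O(m)$.

Apply Lemma \ref{station} to the families $U$, $U+u^{k-2}gY$ and $f^{k-1}H_d$. Here $\mu=O(M)$, and $M^2=O(t)$ because $k\ge3$, so $\mu^2=o(tm)$. We conclude that (A) holds, that some $(1-o(1))tm/y$ of the spaces $Y_j$ are independent in $H_D/J$, and that some $(1+o(1))tm/y$ of them span $H_D/J$.

Suppose (B) fails, and take $Z$ and $\al$ from Lemma \ref{contact}. Let $\ph\in Z$ be general, fix $j$, and put $A=A_j(\ph)$ and $\ga=\al m$. The other kernel $B\subset W$ of $\ph\circ\be_j$ has codimension $m-\ga$. Along a curve through $\ph$ in $Z$ with tangent vector $\psi$, any $a\in A$ extends to a holomorphic section of $A_j$, and differentiation gives
\[
\psi(\be_j(a,z))=-\ph(\be_j(a',z)),\qquad z\in W.
\]
The right side vanishes for $z\in B$. If $d=2$ and $a\in A\cap E$, we can keep the section in $E$. Then $a'\in E$, and the right side vanishes on a fixed subspace of $W$ of codimension at most $3$. So the tangent space of $Z$ annihilates a subspace $Y_j'\subset Y_j$ with
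\begin{equation}\label{E:Yprime}
AB\subset Y_j'\subset AW,\qquad \dim AW/Y_j'\le(\ga-\ga')m+3\ga'.
\end{equation}

If $\al\ge\frac16$, then the codimension of $AB$ in $Y$ is at most
\[
3\tbinom{m-\ga+1}2+\ga(m-\ga)=(1-\al)\bigl(1-\tfrac\al3+o(1)\bigr)y.
\]
Using the spanning family of $Y_j$'s, we get $\dim Z\le(\frac{17}{18}+o(1))(1-\al)tm$, contrary to \eqref{E:Z}.

If $\al<\frac16$, then $\ga\ge1$ by \eqref{E:Z}. Since $\dim AR_1\ge\ga m(1-\frac\al2)$ and $\binom{\ga'}2\le\ga'$, \eqref{E:AW} and \eqref{E:Yprime} give $\dim Y_j'\ge(\frac74-o(1))\ga m$. Using the independent family, we get $\codim Z\ge(\frac76-o(1))\al tm$, again contrary to \eqref{E:Z}.
\end{proof}

\section{Gaussian forms}

In Sections 4--6, we assume that $d_0\le d\le2n^2k^n$, where $d_0$ is large in terms of $k$, and $n$ is large in terms of $k$ and $d_0$. In this range $\log N\le n^3$.

We write $X\lesssim Y$, or $X=\Ot(Y)$, if $\|X\|\le n^CY$, where $C$ depends only on $k$, and \emph{not} on $d_0$. An event holds \emph{with overwhelming probability} (w.o.p.) if, for each fixed $A$, it fails with probability at most $N^{-A}$ once $n$ is large, uniformly in all other choices. We may intersect $N^{O(1)}$ such events. Put
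\[
\la=\log(1+m/D),\qquad q=\lfloor d/(500k^2)\rfloor,\qquad \tau=\exp(-q\la).
\]
Since $N_{i+1}/N_i=1+m/(i+1)$,
\begin{equation}\label{E:ratio}
\frac{N_{i+1}}{N_i}\ge\exp(\la)\quad(i<D),\qquad \frac{N_{i+1}}{N_i}\le\exp(2k\la)\quad(i\ge d/2).
\end{equation}
Also, $d\la$ increases with $d$, so $d\la\ge\frac12d_0\log n$. Thus, by the choice of $d_0$, \emph{we may assume that $\tau$ is smaller than any prescribed power of $1/n$.}

We use two known inequalities, for matrices and index sets of size $N^{O(1)}$. The first is the iterated non-commutative Khintchine inequality \cite{HP}, \cite[Theorem 2.4]{BLNH}. Let
\[
X=\sum\xi^{(1)}_{l_1}\cdots\xi^{(c)}_{l_c}A_{l_1\dots l_c},
\]
where the $\xi^{(i)}_l$ are independent standard complex Gaussians and $c$ is bounded. A \emph{flattening} is the block matrix with blocks $A_{l_1\dots l_c}$ obtained by using some of the $l_i$ as row indices and the rest as column indices. If all flattenings have norm at most $\si$, then $\EE\|X\|\le C_c(\log N)^{c/2}\si$. By Gaussian hypercontractivity,
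\begin{equation}\label{E:NCK}
(\EE\|X\|^p)^{1/p}\lesssim\si\qquad\text{for } p=n^4.
\end{equation}
Such a moment bound implies that $X\lesssim\si$ w.o.p.

The second is the matrix Freedman inequality \cite[Theorem 1.2]{Tr}. Suppose a Hermitian matrix martingale has increments $Y_i$ with $\|Y_i\|\le b_0$ and $\|\sum\EE(Y_i^2\mid\text{past})\|\le v_0$. Then some partial sum has norm at least $x$ with probability at most $N^{O(1)}\exp(-x^2/(2v_0+2b_0x/3))$. Hence w.o.p. all partial sums are $\Ot(\sqrt{v_0}+b_0)$.

Give $H_j$ the $L^2$ inner product of the uniform probability measure on the unit sphere of $\cc^n$. It is an irreducible representation of the unitary group. Let $T_f$ denote multiplication by $f$. A finite family $(p_l)$ in $H_j$ is a \emph{frame} if $\sum|\langle f,p_l\rangle|^2=\|f\|^2/N_j$ for all $f$. In this case $\sum|p_l|^2=1$ on the sphere. By Schur's lemma, the pairwise products of two frames form a frame, and for $T_{p_l}:H_i\to H_{i+j}$,
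\begin{equation}\label{E:frame}
\sum T_{p_l}^*T_{p_l}=I,\qquad \sum T_{p_l}T_{p_l}^*=\frac{N_i}{N_{i+j}}I.
\end{equation}
A \emph{Gaussian form} is $\sum\xi_lp_l$, where $(p_l)$ is an orthogonal basis which is a frame.

\begin{lemma}\label{cross}
Let $F,F'$ be independent products of at most $3k$ Gaussian forms, each of degree at least $r$, any two factors being equal or independent. Consider $T_F:H_i\to H_c$ and $T_{F'}:H_{i'}\to H_c$, where $c\le D$, and let $R$ be a fixed operator on $H_c$ with $\|R\|\le1$. Then $T_F\lesssim1$ w.o.p. If $i+i'+r\le c$, then w.o.p.
\[
T_{F'}^*RT_F\lesssim\exp(-r\la/2).
\]
Both bounds also hold in the sense of \eqref{E:NCK}.
\end{lemma}

\begin{proof}
If $w_1,\dots,w_a$ are independent Gaussian forms and $w=a^{-1/2}\sum w_l$, then $\EE(w_1\cdots w_a\mid w)=a^{-a/2}w^a$. By Jensen's inequality, we may therefore assume that all factors are independent, and apply \eqref{E:NCK}.

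A flattening of $T_{F'}^*RT_F$ splits $F=F_1F_2$ and $F'=F_1'F_2'$, where $F_1$ and $F_2'$ supply the column indices. Sum first over the indices of $F_1$ and $F_1'$. By \eqref{E:frame}, this applies maps of norms
\begin{equation}\label{E:merge}
(N_i/N_{i+\deg F_1})^{1/2}\quad\text{and}\quad(N_{i'}/N_{i'+\deg F_1'})^{1/2}
\end{equation}
to the two arguments. There remains the sesquilinear form
\begin{equation}\label{E:core}
\sum_{l,l'}\langle R\,p_la_{l'},\,p'_{l'}a'_l\rangle,
\end{equation}
where $(p_l)$ and $(p'_{l'})$ are the frames belonging to $F_2$ and $F_2'$, and $a=(a_{l'})$ and $a'=(a'_l)$ are tuples of forms. By Cauchy--Schwarz and \eqref{E:frame}, it is at most $\|a\|\|a'\|$. If $F_1$ or $F_1'$ is non-trivial, \eqref{E:ratio} and \eqref{E:merge} finish the proof.

Otherwise, expand $a_{l'}$ and $a'_l$ in orthonormal bases $(v)$ of $H_i$ and $(v')$ of $H_{i'}$, and sum over $l,l'$ first. Then \eqref{E:core} becomes $\sum_{v,v'}\langle R\,vb_{v'},v'b'_v\rangle$, where
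\[
\sum\|b_{v'}\|^2\le\|a'\|^2/N_{c-i},\qquad \sum\|b'_v\|^2\le\|a\|^2/N_{c-i'}.
\]
Since $\sum|v|^2=N_i$ and $\sum|v'|^2=N_{i'}$ on the sphere, the norm of the flattening is at most $(N_iN_{i'}/N_{c-i}N_{c-i'})^{1/2}\le\exp(-r\la)$.

Finally, every flattening of $T_F$ has norm at most $1$, by \eqref{E:frame}.
\end{proof}

\begin{lemma}\label{square}
Let $X=\sum\xi_lC_l$, and put $\si_1^2=\|\sum C_l^*C_l\|$ and $\si_2^2=\|\sum C_lC_l^*\|$. Let $\si_3$ be the norm of the form $\sum_{l,l'}\langle C_la_{l'},C_{l'}a'_l\rangle$ in the tuples $a,a'$. Then w.o.p.
\[
X^*X-\EE X^*X\lesssim\si_1\si_2+\si_2^2+\si_3.
\]
\end{lemma}

\begin{proof}
Write $X=(X_1+X_2)/\sqrt2$ with independent copies $X_1,X_2$. Then $X^*X-\EE X^*X=2\EE(X_1^*X_2\mid X)$. The four flattenings of $X_1^*X_2$ have norms at most $\si_1\si_2$, $\si_1\si_2$, $\si_2^2$ and $\si_3$. Apply Jensen's inequality and \eqref{E:NCK}.
\end{proof}

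\begin{lemma}\label{lower}
If $f$ is a Gaussian form of degree $j\ge q$ and $i+j\le D$, then $T_f^*T_f\ge\frac12I$ on $H_i$ w.o.p.
\end{lemma}

\begin{proof}
Let $X$ and $C_l$ be multiplication by $\bar f$ and $\bar p_l$, from $H_i$ into $L^2$ of the sphere. Then $X^*X=T_f^*T_f$ and $C_l^*C_{l'}=T_{p_{l'}}^*T_{p_l}$. Put $\kappa=N_i/N_{i+j}\le\tau$ and $\Gamma=\sum C_lC_l^*$. By \eqref{E:frame}, $\tr\Gamma^2=\kappa N_i$, and $\si_3=\kappa$ for the family $(C_l)$.

Let $P$ project onto the eigenspaces of $\Gamma$ with eigenvalue greater than $\sqrt\kappa$. The operator $\sum C_l^*PC_l$ is unitarily invariant, so it is the scalar $\tr(P\Gamma)/N_i\le\sqrt\kappa$. For the family $((I-P)C_l)$, we therefore have $\si_1\le1$ and $\si_2^2\le\sqrt\kappa$, and Cauchy--Schwarz gives $\si_3\le\kappa+\sqrt\kappa$. By Lemma \ref{square}, $X^*X\ge X^*(I-P)X=I+\Ot(\tau^{1/4})$.
\end{proof}

\section{Random subspaces and complex cones}

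The next lemma follows Gram--Schmidt elimination with a matrix martingale. A similar device is used for Cholesky elimination by Kyng and Sachdeva \cite{KS}.

\begin{lemma}\label{indep}
Let $U_1,\dots,U_c$ be independent random subspaces of $H_D$, of fixed positive dimensions and with unitarily invariant laws, and let $P_i$ be their orthogonal projections. Suppose $\ep:=1-\sum\dim U_i/N>0$. Let $B$ be a random operator from a space of dimension $N^{O(1)}$ into $H_D$, independent of the $U_i$, with $\|B\|\le1$. Suppose that $\rho\ge1/N$, that $\rho\ep^{-5}\lesssim\tau$, and that for every fixed $R$ with $\|R\|\le1$, w.o.p.
\[
\|P_jRP_i\|\le\rho\quad(i\ne j),\qquad \|B^*RP_i\|\le\rho.
\]
Then w.o.p. the sum of the $U_i$ is direct, and the projection $\Pi$ onto its orthogonal complement satisfies
\[
B^*\Pi B=\ep\bigl(B^*B+\Ot(\tau)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Pi_i$ and $\ep_i$ be defined in the same way from $U_1,\dots,U_i$, with $\Pi_0=I$ and $\ep_0=1$. Put
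\[
\Delta_i=\Pi_{i-1}-\Pi_i,\qquad X_i=\Pi_{i-1}P_i\Pi_{i-1}/\ep_{i-1},\qquad a_i=1-\ep_i/\ep_{i-1}.
\]
By Schur's lemma, $\EE(X_i\mid\text{past})=a_i\Pi_{i-1}$. Also $\sum a_i\le1/\ep$, and
\begin{equation}\label{E:tele}
\frac{\Pi_i}{\ep_i}-I=\sum_{l\le i}\frac{a_l\Pi_{l-1}-X_l}{\ep_l}+\sum_{l\le i}\frac{X_l-\Delta_l}{\ep_l}.
\end{equation}
Call $S$ a \emph{test at time $i$} if $S=B$, or $S=P_j$ with $j>i$. For $l\le i$, the operator $\Pi_{l-1}$ is independent of $(S,P_l)$, so $0\le S^*X_lS\le\rho^2/\ep$ w.o.p. Replace $S^*X_lS$ by $0$ when this fails. Since $\|X_l\|\le1/\ep\le N$ always, Markov's inequality shows that w.o.p. this changes each conditional mean by at most $N^{-5}$.

Now condition on $S$ and apply Freedman's inequality, with $b_0=\rho^2\ep^{-2}$ and $v_0=\rho^2\ep^{-4}$. There is a deterministic $\zeta\lesssim\rho\ep^{-2}$ so that, for any fixed weights $c_l\in[0,1/\ep]$, w.o.p.
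\begin{equation}\label{E:mart}
\Bigl\|\sum_{l\le i}c_lS^*(X_l-a_l\Pi_{l-1})S\Bigr\|\le\zeta
\end{equation}
for all $i$ and all tests at time $i$. Put $\eta_i=2\zeta\ep_i^{-3}\lesssim\tau$, so $\eta_i\le\frac12$. We use \eqref{E:mart} for the weights $1/\ep_l$ and $2\eta_{l-1}/\ep_l$, and prove by induction that
\begin{equation}\label{E:claim}
\|S^*(\Pi_i/\ep_i-I)S\|\le\eta_i\qquad\text{for all tests at time } i.
\end{equation}
Suppose this holds before time $i$, and let $l\le i$. The test $P_l$ at time $l-1$ shows that $P_l\Pi_{l-1}P_l$ lies between $(1\pm\eta_{l-1})\ep_{l-1}$ on $U_l$. Hence $U_l$ is independent of its predecessors. Moreover, $\Delta_l=\Pi_{l-1}P_l(P_l\Pi_{l-1}P_l)^{-1}P_l\Pi_{l-1}$, with the inverse taken on $U_l$, so $X_l-\Delta_l$ lies between $\pm2\eta_{l-1}X_l$. Since $\|S^*\Pi_{l-1}S\|\le\frac32\ep_{l-1}$, \eqref{E:tele} and \eqref{E:mart} bound the left side of \eqref{E:claim} by
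\[
2\zeta+3\sum_{l\le i}\eta_{l-1}\Bigl(\frac{\ep_{l-1}}{\ep_l}-1\Bigr)\le2\zeta+\sum_{l\le i}(\eta_l-\eta_{l-1})=\eta_i.
\]
Here we used $3(x-1)\le x^3-1$ for $x\ge1$.
\end{proof}

The next lemma belongs to the family of Gaussian waist inequalities; see Klartag \cite{Kl} for stronger results on fibers of holomorphic maps. We give a direct proof of the statement that we need.

\begin{lemma}\label{waist}
Let $Z$ be an irreducible closed algebraic cone in a Hermitian space $L$, and let $\xi$ be a standard complex Gaussian vector in $L$. Put
\[
u(\xi)=\max\{|\langle\xi,\ph\rangle|^2:\ph\in Z,\ \|\ph\|\le1\}=\|\xi\|^2-\dist(\xi,Z)^2.
\]
Then $\EE u(\xi)\ge\dim Z$. Equivalently, $\EE\dist(\xi,Z)^2\le\codim Z$.
\end{lemma}

\begin{proof}
The function $u(\xi)=\max_{\ph\in Z}(2\operatorname{Re}\langle\xi,\ph\rangle-\|\ph\|^2)$ is convex, semialgebraic and homogeneous of degree $2$. Let $\pi$ be a point of $Z$ nearest to $\xi$. The tangent cone at $\pi$ is a complex cone of dimension $\dim Z$, and $\xi-\pi$ is orthogonal to it. So the vectors $\xi$ which have a singular nearest point form a semialgebraic set of real dimension at most $2(\dim Z-1)+2\codim Z$, which has measure zero.

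Suppose that $\pi$ is a smooth point and $u$ is smooth near $\xi$. Let $P$ project onto the tangent space at $\pi$, and let $\ph(v)=\pi+v+O(\|v\|^2)$ parameterize $Z$ holomorphically by this space. Then
\[
u(\xi+v)\ge2\operatorname{Re}\langle\xi+v,\ph(Pv)\rangle-\|\ph(Pv)\|^2,
\]
with equality at $v=0$. The quadratic part of the right side is $\|Pv\|^2$ plus a harmonic polynomial. Hence the Laplacian of $u$ is at least $4\dim Z$ almost everywhere. By convexity, the same inequality holds for the distributional Laplacian. Integration by parts shows that its integral against the Gaussian density is $2\EE(\xi\cdot\nabla u)=4\EE u$.
\end{proof}

\section{Forms of large degree and the proof of Theorem \ref{main}}

\begin{proposition}\label{large}
There exists $d_0$, depending only on $k$, so that for all sufficiently large $n$ and all $d$ with $d_0\le d\le2n^2k^n$, we have $\delta(s)=\min\{sM,N\}$ for all $s$.
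\end{proposition}

\begin{proof}
\emph{Step 1: the degeneration.} Put $b=2q$ and $e=d-(k-1)b$. Take $w\in H_{d-b}$, coprime $g,h\in H_b$, and $z\in H_d$, and consider the pair $(gw+\eta z,hw)$. As $\eta\to0$, its limits include
\[
U=w^{k-1}(g^{k-1}H_d+h^{k-1}H_d),\qquad \dim U=2M-N_e.
\]
For $a\in H_e$, they also include
\[
\lim\frac{(gw+\eta z)^{k-1}h^{k-1}a-(hw)^{k-1}g^{k-1}a}{(k-1)\eta}=\Theta az,\qquad \Theta:=w^{k-2}g^{k-2}h^{k-1}.
\]
So we take $V=H_e$, $r=N_e$, $W=H_d$ and $\be(a,z)=\Theta az$. Let the data $(w_j,g_j,h_j)$ be independent Gaussian forms; they are almost surely general. If $s$ is odd, take the unpaired form to be $g_0w_0$.

By \eqref{E:ratio}, $N_e/M\ge\tau^{4k^2}$ and $M/N\le\exp(-2d\la)$, while $\exp(-d\la)\le\tau^{500k^2}$. Hence $\ep:=1-\sum\dim U_j/N$ satisfies
\begin{equation}\label{E:eps}
\ep N=(1+O(\tau))tN_e,\qquad \ep\ge\tau^{5k^2},\qquad M/N=O(\tau\ep).
\end{equation}

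\emph{Step 2: the proof of (A).} Let $P_j$ project onto $U_j$. We have $U_j\subset w_j^{k-1}H_{d+(k-1)b}$, so by Lemma \ref{lower}, w.o.p. $P_j=T_{w_j^{k-1}}S_j$ with $\|S_j\|\le2^k$. Apply Lemma \ref{cross} with $r=d/2$. Its degree condition holds because $2(d+4kq)+d/2\le3d\le D$. For $i\ne j$ and fixed $R$ with $\|R\|\le1$, we get w.o.p.
\begin{equation}\label{E:pair}
P_jRP_i\lesssim\exp(-d\la/4).
\end{equation}
Since $\exp(-d\la/4)\ep^{-5}\le\tau$, Lemma \ref{indep} shows that (A) holds w.o.p. Thus $\dim L=\ep N$. Let $\Pi$ project onto the orthogonal complement of $J$.

\emph{Step 3: compressions of $\Pi$.} Fix $j\ge1$, and drop it from $w,g,h,\Theta$. Let $z\in H_{d-q}$ and $a\in H_{e+q}$ be new independent Gaussian forms, and put
\[
B=T_{\Theta z}:H_{e+q}\to H_D,\qquad B'=T_{\Theta a}:H_{d-q}\to H_D.
\]
Define $G_j=\EE_z\,B^*(I-P_j)B$, which depends only on the $j$-th triple of data. We claim that w.o.p.
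\begin{equation}\label{E:G}
\EE_z\,B^*\Pi B=\ep(G_j+\Ot(\tau)),\qquad \EE_a\,B'^*\Pi B'\lesssim\ep,\qquad G_j\ge c_kI,
\end{equation}
where $c_k>0$ depends only on $k$.

Write $B=T_{w^{k-2}z}T_{g^{k-2}h^{k-1}}$, and similarly for $B'$. The right-hand factor is $\Ot(1)$ w.o.p., and its target has degree at most $d+4kq$. So Lemma \ref{cross} gives the bound \eqref{E:pair} for $B^*RP_i$ and $B'^*RP_i$ as well. Apply Lemma \ref{indep} to the subspaces other than $U_j$, with the operator $S=(P_j\ \,B\ \,B')$. (Divide $S$ by a power of $n$, and replace it by $0$ in the exceptional event that its norm still exceeds $1$.) By \eqref{E:eps}, the resulting projection $\Pi'$ satisfies
\[
S^*\Pi'S=\ep(S^*S+\Ot(\tau)).
\]
Since $\Pi=\Pi'-\Pi'P_j(P_j\Pi'P_j)^{-1}P_j\Pi'$, it follows that w.o.p.
\[
B^*\Pi B=\ep\bigl(B^*(I-P_j)B+\Ot(\tau)\bigr),\qquad B'^*\Pi B'\lesssim\ep.
\]
Now average over $z$ and $a$. The exceptional events contribute negligibly, by the moment bound in Lemma \ref{cross} and the inequalities of Cauchy--Schwarz and Markov. This proves the first two claims.

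For the third, let $F=g^{k-2}h^{k-1}z$, so that $T_F$ maps $H_{e+q}$ to $H_c$ with $c=2d+(k-2)b$. The source of $T_w$ into $H_c$ has degree $d+(k-1)b$, and
\[
(e+q)+(d+(k-1)b)+q=2d+b\le c.
\]
Thus $T_w^*T_F\lesssim\tau^{1/2}$ w.o.p., by Lemma \ref{cross}. By Lemma \ref{lower}, $T_F$ is bounded below by a constant, and the projection onto the multiples of $w$ is at most $2T_wT_w^*$. So for all $v\in H_{e+q}$, the distance from $Fv$ to the multiples of $w$ is at least a constant times $\|v\|$. By Lemma \ref{lower} again, so is the distance from $Bv=w^{k-2}Fv$ to the multiples of $w^{k-1}$, and these contain $U_j$. Averaging over $z$ completes the proof of \eqref{E:G}.

\emph{Step 4: a Hermitian form on $L$.} Let $(p_l)$ be the frame defining Gaussian forms of degree $d-q$. For $\ph\in H_D^*$, define the catalecticant map
\[
C_j(\ph):H_{e+q}\to\cc^{N_{d-q}},\qquad v\mapsto(\ph(\Theta_jvp_l))_l.
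\]
With $\|\cdot\|_2$ denoting the Hilbert--Schmidt norm, put
\[
K_j(\ph)=C_j(\ph)G_j^{-1/2},\qquad Q_j(\ph)=\frac{\|K_j(\ph)\|_2^2}{N_{e+q}},\qquad Q=\frac1t\sum_{j=1}^tQ_j.
\]
The trace of the Hermitian form $Q_j$ is $\tr(G_j^{-1}\EE_zB^*B)/N_{e+q}\ge1$. Since products of frames are frames,
\[
Q_j(\ph)\le c_k^{-1}\|\ph\circ T_{\Theta_j}\|^2/N_{e+d}\lesssim\|\ph\|^2/N_{e+d}
\]
w.o.p. Replace $Q_j$ by $0$ when this bound or $G_j\ge c_kI$ fails. The resulting forms are independent and identically distributed, with a unitarily invariant law. Their mean is therefore $(\omega/N)\|\ph\|^2$ for some $\omega\ge\frac12$. As $N/(tN_{e+d})\le3M/N_{e+d}\le\tau^2$, Freedman's inequality shows that w.o.p.
\begin{equation}\label{E:Q}
Q(\ph)=(1+\Ot(\tau))\frac\omega N\|\ph\|^2\qquad\text{for all }\ph.
\end{equation}

Fix general data for which (A), \eqref{E:G} and \eqref{E:Q} hold, and for which $T_{\Theta_j}\lesssim1$ for all $j$. Give $L$ the Hermitian form $Q$, and let $\xi$ be a standard Gaussian vector for it. We claim that w.o.p., for all $j$,
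\begin{equation}\label{E:iso}
K_j(\xi)^*K_j(\xi)=(\dim L)(I+\Ot(\tau)).
\end{equation}

Let $\xi_0=(\omega/N)^{1/2}\xi$. By \eqref{E:Q}, $\EE|\xi_0(f)|^2=(1+\Ot(\tau))\|\Pi f\|^2$ for all $f\in H_D$. We apply Lemma \ref{square} to $X=C_j(\xi_0)$. By \eqref{E:G}, $\EE X^*X=\ep(G_j+\Ot(\tau))$, so $\si_1^2\lesssim\ep$. Since $(d-q)-(e+q)\ge2q$,
\[
\si_2^2=\|\EE XX^*\|\le2\,\frac{N_{e+q}}{N_{d-q}}\,\|\EE_a\,B'^*\Pi B'\|\lesssim\tau^2\ep.
\]
The functional $\xi_0\circ T_{\Theta_j}$ on $H_{e+d}$ has covariance $\Ot(1)$. So, up to a factor $\Ot(1)$, it suffices to bound $\si_3$ when this functional is a standard Gaussian. In that case, regard $a,a'$ as matrices of maps $H_{e+d}\to H_{e+q}$ in orthonormal bases, and let $T_l$ be the matrix of $T_{p_l}$. The form defining $\si_3$ is
\[
\sum_l\tr\bigl(T_la\,\overline{T_la'}\bigr)=\sum_l\tr\bigl((\bar a'T_l)(a\bar T_l)\bigr).
\]
By Cauchy--Schwarz and \eqref{E:frame}, its norm is at most $N_{e+q}/N_{e+d}\le\tau\ep$. Hence $X^*X=\ep(G_j+\Ot(\tau))$ w.o.p., that is, $K_j(\xi)^*K_j(\xi)=(\ep N/\omega)(I+\Ot(\tau))$. The same formula holds for the expectation, and $\EE Q(\xi)=\dim L=\ep N$. Thus $\omega=1+\Ot(\tau)$, which proves \eqref{E:iso}.

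\emph{Step 5: the proof of (B).} Suppose (B) fails, and take $Z$ and $\al$ from Lemma \ref{contact}. For $\ph\in Z$, the kernel of $C_j(\ph)$ contains $A_j(\ph)H_q$. By Lemma \ref{growth}, the kernel of $K_j(\ph)$ therefore has dimension at least $\al'N_{e+q}$, where
\[
\al'=\al+n^{-3}\min\{\al,1-\al\}.
\]
Assume \eqref{E:iso}. On this kernel, $K_j(\xi-\ph)=K_j(\xi)$, and only its orthogonal complement contributes to the inner product of $K_j(\xi)$ with $K_j(\ph)$. So for all $\ph\in Z$,
\begin{align*}
Q(\xi-\ph)&\ge(1-\Ot(\tau))\,\al'\dim L,\\
|Q(\xi,\ph)|^2&\le(1+\Ot(\tau))(1-\al')(\dim L)\,Q(\ph).
\end{align*}
Take expectations and apply Lemma \ref{waist}. The event on which \eqref{E:iso} fails contributes less than $\frac12$ to $\EE u(\xi)$, since $u\le Q$ and $\EE Q(\xi)^2\le2N^2$. By \eqref{E:eps}, there exists $\eta\lesssim\tau$ so that
\[
\codim Z\ge(1-\eta)\al'tN_e,\qquad \dim Z\le(1+\eta)(1-\al')tN_e+\tfrac12.
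\]
Our choice of $d_0$ makes $\eta\le n^{-4}$. If $\al\le\frac12$, the first inequality gives $\codim Z\ge\al tN_e$. If $\al>\frac12$, the second gives $\dim Z\le(1-\al)tN_e$, since both sides are integers. Either conclusion contradicts \eqref{E:Z}.
\end{proof}

\begin{proof}[Non-constructive proof of Theorem \ref{main}]
Use Theorem \ref{AH} for $d=1$, Proposition \ref{fixed} for the finitely many degrees $2\le d<d_0$, and Proposition \ref{large} for $d_0\le d\le2n^2k^n$. Lemma \ref{hugelemma} gives all remaining degrees.
\end{proof}

\section{Canonical forms and proofs of Corollaries \ref{finite}, \ref{canon} and \ref{unique}}

\begin{proof}[Proof of Corollary \ref{finite}]
Theorem \ref{main} covers $n\ge n_0(k)$. By \eqref{E:huge} and Theorem \ref{FOS}, the conjecture also holds whenever $d\ge n^2k^n$. Only finitely many pairs remain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{canon}]
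Take general $f_0,\dots,f_s$. By Theorem \ref{main}, $\sum_{i\ge1}f_i^{k-1}H_d$ has codimension $r$, and $f_0^{k-1}H_d$ maps onto the quotient. Choose monomials $u_1,\dots,u_r$ so that the forms $f_0^{k-1}u_j$ give a basis of this quotient. The expression has exactly $N$ constants, and its Jacobian matrix is invertible at $(f_1,\dots,f_s)$, $t_1=\cdots=t_r=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
Massarenti and Mella \cite[Theorem 1.5]{MM} prove the following for an irreducible non-degenerate variety $X\subset\mathbb P^{N-1}$ of dimension $M-1$. If $(s+1)M\le N$, the Gauss map of $X$ is generically finite, and the variety of sums of $s+1$ points has the expected dimension, then a general sum of $s$ points has a unique decomposition. The variety of $k$-th powers is non-degenerate, since it contains the $D$-th powers of linear forms. Its Gauss map is injective, since $f^{k-1}$ is the greatest common divisor of the tangent space $f^{k-1}H_d$. Theorem \ref{main} supplies the last hypothesis.
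\end{proof}

\begin{remark}
The estimate \eqref{E:pair} shows where squares differ from higher powers. It depends on the degree of $f^{k-1}$ exceeding the degree of its multipliers. When $k=2$ it is false, because $f_iH_d$ and $f_jH_d$ both contain $f_if_j$.
\end{remark}

\end{document}
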